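# Short facet proofs for the connected subpartition polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a connected graph $G$, the polytope $\mathcal P(G,k)$ has one vertex for each choice of $k$ disjoint connected vertex sets of $G$. Moura, Yaman and Leus gave facet theorems for three families of its valid inequalities: generalized connectivity, multiway and pairing inequalities. We treat all three with one elementary lemma. It shows that a valid inequality with integer coefficients and right-hand side one defines a facet of $\mathcal P(G,1)$ as soon as every vertex of $G$ occurs in a tight solution. For generalized connectivity inequalities this gives a necessary and sufficient condition. It also corrects the earlier sufficient condition, which fails on a graph with six vertices. For the other two families we obtain short proofs of the known theorems.

## 1 Introduction

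Fix a connected graph $G=(V,E)$ on $n$ vertices and an integer $k\ge1$, and write $[k]=\{1,\dots,k\}$. A set $X\subseteq V$ is *connected* if it is empty or $G[X]$ is connected. By a *subpartition* we mean a tuple $(V_1,\dots,V_k)$ of pairwise disjoint connected sets, called its *classes*. Let $e(X,c)\in\{0,1\}^{nk}$ have its ones in the positions $(v,c)$ with $v\in X$. The *connected $k$-subpartition polytope* $\mathcal P(G,k)$ is the convex hull of the incidence vectors $\sum_c e(V_c,c)$ of all subpartitions.

Campêlo et al. [1] and Chopra et al. [3] investigated this polytope in connection with Convex Recoloring, for which Lin et al. [5] recently compared several formulations. Campêlo et al. [2] considered integral facets with right-hand side one in a different model, which has a variable for each connected set and color. For $k=1$, Korte et al. [4] described the polytope of a tree by indegree inequalities, and Wang et al. [7] determined which separator and indegree inequalities define facets in an arbitrary graph.

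The closest work to ours is that of Moura, Yaman and Leus [6], whose arXiv version we cite. They merged the separator and indegree inequalities into the generalized connectivity inequalities, and introduced two families involving several classes. Their main polyhedral results are the facet theorems for these three families [6, Theorems 4, 7 and 8]. We know of no other proofs of them. The argument for the first builds a nested collection of trees recursively, and then computes coefficients by induction on the height of the trees.

We need only the following standard fact. Given a valid inequality with positive right-hand side, call a subpartition *tight* if it satisfies the inequality with equality.

> **(F)** The inequality defines a facet if and only if the incidence vectors of the tight subpartitions span $\mathbb R^{nk}$, that is, if and only if no nonzero $\lambda\in\mathbb R^{nk}$ is orthogonal to all of them.

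Indeed, $\mathcal P(G,k)$ is full-dimensional because it contains $0$ and the unit vectors, and affine and linear independence agree on a hyperplane that misses the origin.

We write $\pi(X)=\sum_{v\in X}\pi_v$ and denote the characteristic vector of $X$ by $\mathbf 1_X$. For $\lambda\in\mathbb R^{nk}$, the vector $\lambda^c\in\mathbb R^V$ consists of the entries belonging to class $c$.

### Contributions

Section 2 proves the key lemma and characterizes the facets among *all* valid single-class inequalities with integer coefficients and right-hand side one. The proof needs no induction and no compatibility between the tight solutions chosen for different vertices.

Theorem 4 of [6] cannot be proved exactly as printed, since Proposition 2 below is a counterexample. We prove its conclusion from the existence of the trees that its proof sets out to construct, and we show that this hypothesis is also necessary (Theorem 2). Thus Theorem 2 covers every instance in which the conclusion is true. Corollary 1 gives one additional condition under which the printed statement is correct.

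Section 3 applies the same lemma to multiway and pairing inequalities. It proves [6, Theorems 7 and 8] in full, except for one degenerate case in which the former does not hold. The validity arguments, and most of the tight subpartitions used in that section, come from [6]. We reprove everything that we use. Section 4 mentions two remaining questions.

## 2 Single-class inequalities

### 2.1 Facets from tight sets

**Lemma 1.** *Let $X$ be a connected set, and let $\pi\in\mathbb Z^X$ satisfy $\pi(X)=1$ and $\pi(Y)\le1$ for all connected $Y\subseteq X$. Then the vectors $\mathbf 1_Y$, with $Y\subseteq X$ connected and $\pi(Y)=1$, span $\mathbb R^X$.*

*Proof.* Let $L$ be their span, and note that $\mathbf 1_X\in L$. Fix $v\in X$ and let $K$ be the vertex set of a component of $G[X]-v$. Both $K$ and $X\setminus K$ are connected. Their weights are integers, each at most $1$, with sum $1$, so one of them has weight $1$. In either case $\mathbf 1_K=\mathbf 1_X-\mathbf 1_{X\setminus K}\in L$. Hence $\mathbf 1_{\{v\}}=\mathbf 1_X-\sum_K\mathbf 1_K\in L$. ∎

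Now let $c\in[k]$ and $\pi\in\mathbb Z^V$, and suppose that
$$\sum_{v\in V}\pi_v\,x_{v,c}\le1\tag{1}$$
is valid for $\mathcal P(G,k)$. A *tight set* is a connected set $X$ with $\pi(X)=1$.

**Theorem 1.** *Inequality (1) defines a facet of $\mathcal P(G,k)$ if and only if*

- (a) *every vertex lies in a tight set, and*
- (b) *if $k\ge2$, at least two vertices $u$ have $\pi_u=1$.*

*Proof.* Assume (a) and (b). By (a) and Lemma 1, the span of the tight incidence vectors contains $e(\{v\},c)$ for every $v$. For $b\ne c$, choose $u\ne v$ with $\pi_u=1$. Then $e(\{u\},c)+e(\{v\},b)$ is tight, so the span also contains $e(\{v\},b)$. By (F), the inequality defines a facet.

If (a) fails at $v$, then $x_{v,c}=0$ on the face. Suppose that (a) holds and (b) fails. Every tight set contains a vertex with positive coefficient, and that coefficient is $1$ by validity. Hence one vertex $u$ lies in all tight sets, and $x_{u,b}=0$ on the face for $b\ne c$. In both cases (F) shows that the face is not a facet. ∎

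### 2.2 Generalized connectivity inequalities

Let $\mathcal W$ be a partition of $V$, and let $S$ consist of one vertex from each part. Orient every edge that joins two different parts, and let $D$ be the digraph on $V$ formed by these arcs. Let $\hat d(v)$ be the number of parts containing an in-neighbor of $v$. For $c\in[k]$, the *generalized connectivity inequality* of [6] is
$$\sum_{v\in S}x_{v,c}-\sum_{v\in V}\hat d(v)\,x_{v,c}\le1.\tag{2}$$
It has the form (1), with $\pi=\mathbf 1_S-\hat d$.

**Proposition 1** ([6]). *Inequality (2) is valid for $\mathcal P(G,k)$.*

*Proof.* Suppose that a connected set $X$ meets $p$ parts. At least $p-1$ pairs of parts are joined by an edge of $G[X]$. For each such pair choose one of these edges, and record its head and the part containing its tail. Different pairs give different records. Therefore $\sum_{v\in X}\hat d(v)\ge p-1\ge|S\cap X|-1$. ∎

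A *closed hanger* of $v$ is a tree in $G$, rooted at $v$, in which each vertex $u$ has exactly $\hat d(u)$ children if $u\in S$, and exactly $\hat d(u)+1$ children otherwise. In both cases the number of children is $1-\pi_u$.

**Theorem 2.** *Inequality (2) defines a facet of $\mathcal P(G,k)$ if and only if*

- (i) *every vertex has a closed hanger or, equivalently, lies in a tight set, and*
- (ii) *if $k\ge2$, two distinct vertices $u,v\in S$ have $\hat d(u)=\hat d(v)=0$.*

*Proof.* Condition (ii) is condition (b) of Theorem 1, so only the equivalence in (i) needs proof. If $X$ is the vertex set of a closed hanger, counting its edges gives $|X|-1=\sum_{u\in X}(1-\pi_u)$. Thus $X$ is tight.

Conversely, let $X$ be minimal among the tight sets containing $v$. Root a spanning tree of $G[X]$ at $v$, and let $X_u$ consist of $u$ and its descendants. For $u\ne v$, the connected set $X\setminus X_u$ has weight at most $0$ by minimality. Hence $\pi(X_u)=1$ for all $u\in X$. Splitting $X_u$ into $u$ and the subtrees of its children shows that $u$ has $1-\pi_u$ children. ∎

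The rest of this section compares Theorem 2 with the statement in [6], and is not used elsewhere. There, a *hanger* $H_v$ is a maximal subdigraph of $D$ in which every vertex $u$ reaches $v$ and has indegree $\hat d(u)$. Let $\mathcal W_v$ be the set of parts met by $H_v$. A collection $\{H_v\}_{v\in V}$ is *conforming* if the following hold.

- (C1) Each $H_v$ is an in-arborescence with root $v$ and has at most one vertex in each part.
- (C2) If $u\in V(H_v)$, then $H_u\subseteq H_v$.
- (C3) Each vertex of a part $W$ is joined to $S$ by a path in $G[W]$ on which any two distinct vertices $u,u'$ satisfy $\mathcal W_u\cap\mathcal W_{u'}=\{W\}$.

Theorem 4 of [6] asserts that (2) defines a facet whenever a conforming collection exists and (ii) holds. Its proof combines hangers and paths recursively into graphs $T_v$. These are then treated as rooted trees in which the children of $u$ are its in-neighbors in $H_u$ and, if $u\notin S$, the next vertex on its path to $S$. Whenever the construction does produce such trees, they are closed hangers, and Theorem 2 applies. However, the recursion can be circular.

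**Proposition 2.** *For every $k\ge1$, there is an inequality (2) that satisfies (ii), has a conforming collection of hangers, and does not define a facet.*

*Proof.* Take two disjoint paths $s_1a_1b_1$ and $s_2a_2b_2$ as the parts $W_1$ and $W_2$, and let $S=\{s_1,s_2\}$. Add the edges $b_1a_2$ and $b_2a_1$, oriented toward $a_2$ and $a_1$. Then $\hat d(a_1)=\hat d(a_2)=1$ and $\hat d$ vanishes elsewhere, so (ii) holds.

The hanger of $a_i$ is the arc entering $a_i$, and all other hangers are single vertices. This gives (C1) and (C2). Condition (C3) holds because $\mathcal W_{s_i}=\mathcal W_{b_i}=\{W_i\}$. Inequality (2) reads
$$x_{s_1,c}+x_{s_2,c}-x_{a_1,c}-x_{a_2,c}\le1.$$
A tight set containing $a_1$ would contain $s_1$ and $s_2$ and avoid $a_2$. This is impossible, since $a_2$ is the only neighbor of $s_2$. Hence $x_{a_1,c}=0$ on the face. ∎

One way to repair the printed statement is to add the following condition.

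- (C4) Each non-root vertex $w$ of a hanger in the collection is joined to $S$, within its part, by a path $Q_w$ whose vertices other than $w$ have $\hat d=0$.

This is automatic for indegree inequalities, where $S=V$. It also holds for separator inequalities as represented in [6], where all arcs leave one connected part.

**Corollary 1.** *If (ii) holds and some conforming collection satisfies (C4), then (2) defines a facet.*

*Proof.* Given $v\in W$, let $P$ be its path from (C3), and let $R$ be the set of non-root vertices of the hangers $H_u$ with $u\in V(P)$. By (C1) and (C3), these hangers are disjoint, and the vertices of $R$ lie in distinct parts other than $W$. The vertices of these hangers and of the paths $Q_w$, $w\in R$, form a connected set $X\ni v$ with $|X\cap S|=|R|+1$. The sum of $\hat d$ over $X$ is the number of arcs in these hangers, which is $|R|$. So $X$ is tight, and Theorem 2 applies. ∎

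## 3 Multiclass inequalities

Lemma 1 can be applied to one class while all other classes are held fixed.

**Lemma 2.** *Let $\pi x\le\pi_0$ be valid for $\mathcal P(G,k)$, with $\pi\in\mathbb Z^{nk}$ and $\pi_0>0$, and let $\lambda$ be orthogonal to all tight incidence vectors. If a tight subpartition has $\pi^c(V_c)=1$, then $\lambda^c$ is a multiple of $\pi^c$ on $V_c$.*

*Proof.* Replace $V_c$ by a connected subset $Y$. Validity gives $\pi^c(Y)\le1$. If equality holds, the new subpartition is tight, so $\lambda^c(Y)=\lambda^c(V_c)$. Thus $\lambda^c-\lambda^c(V_c)\,\pi^c$ is orthogonal to all these vectors $\mathbf 1_Y$. By Lemma 1, it vanishes on $V_c$. ∎

### 3.1 Multiway inequalities

Let $\emptyset\ne C\subseteq[k]$, and let $S$ be a stable set, whose elements we call *terminals*. Let $Z\subseteq V\setminus S$ be such that no component of $G-Z$ contains two terminals. With $\beta=\max\{|S|-|C|,0\}$, the *multiway inequality* is
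$$\sum_{c\in C}\Big(\sum_{s\in S}x_{s,c}-\beta\sum_{z\in Z}x_{z,c}\Big)\le|C|.\tag{3}$$
Every class in $C$ has the coefficient vector $\sigma=\mathbf 1_S-\beta\mathbf 1_Z$. Given a subpartition, let $t$ be the number of vertices of $Z$ that lie in the classes of $C$.

**Proposition 3.** *Inequality (3) is valid. If $\beta\ge1$, a subpartition is tight exactly when*

- (A) *$t=0$ and each class of $C$ contains exactly one terminal, or*
- (B) *$t=1$ and the classes of $C$ cover $S$.*

*Proof.* If $t=0$, each class of $C$ contains at most one terminal. If $t\ge1$, the left-hand side is at most $|S|-\beta t\le|C|$. For $\beta\ge1$, the cases of equality are (A) and (B). ∎

For $z\in Z$, let $r(z)$ count the components of $G-Z$ that contain a terminal and are adjacent to $z$. Following [6], the triple $(C,S,Z)$ is *perfect* if

- (P1) $|S|>|C|$,
- (P2) $r(z)\ge\beta+1$ for every $z\in Z$, and
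- (P3) if $|C|\ge2$, then $r(z)\ge\beta+2$ for some $z\in Z$.

When $k=|S|=1$, inequality (3) is $x_{s,1}\le1$. It defines a facet by Theorem 1, although (P1) fails, so this case must be set aside.

**Theorem 3** ([6, Theorem 7]). *Unless $k=|S|=1$, inequality (3) defines a facet of $\mathcal P(G,k)$ exactly when $(C,S,Z)$ is perfect.*

*Proof.* Suppose that the triple is perfect, and let $\lambda$ be orthogonal to all tight incidence vectors. Taking distinct terminals as singleton classes for $C$ gives a tight subpartition. By (P1), this can be done while avoiding any prescribed vertex. Making that vertex a class $b\notin C$ shows that $\lambda^b=0$. Moving a class $c\in C$ to an unused terminal shows that $\lambda^c$ has a constant value $\alpha_c$ on $S$. Moreover, $\sum_{c\in C}\alpha_c=0$.

Let $X$ consist of a vertex $z\in Z$, any $\beta+1$ of the components counted by $r(z)$, and all terminal-free components of $G-Z$ adjacent to $z$. Then $X$ is connected, has $\sigma(X)=1$, and misses exactly $|C|-1$ terminals. Use $X$ as class $c\in C$ and those terminals as the other classes of $C$. This subpartition is tight, so Lemma 2 gives $\lambda^c=\alpha_c\sigma$ on $X$. Since $G$ is connected and $|S|\ge2$, every component of $G-Z$ is adjacent to $Z$. By (P2), the sets $X$ therefore cover $V$, and $\lambda^c=\alpha_c\sigma$.

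Let $b,c\in C$ be distinct. Use a vertex $z$ from (P3), together with $\beta+2$ of the components counted by $r(z)$, as class $c$. Leave class $b$ empty, and use the remaining $|C|-2$ terminals as the other classes of $C$. This is tight, so $\alpha_c-\alpha_b+\sum_{a\in C}\alpha_a=0$. Thus the $\alpha_c$ are equal and have sum zero. Hence $\lambda=0$, and (F) applies.

For the converse, we show that each failure of perfectness contradicts (F).

Suppose that (P1) fails. If $|S|<|C|$, the face is empty. If $|S|=|C|$, then $\sum_{c\in C}x_{s,c}=1$ on the face for every terminal $s$. For $|S|\ge2$, the difference of two such equations is a nontrivial homogeneous equation. For $|S|=1<k$, we get $x_{s,b}=0$ for $b\notin C$.

Now assume (P1). In case (B), let $z$ be the vertex of $Z$ that is used, and let $c\in C$ be its class. The other classes of $C$ contain at most one terminal each, so
$$\beta+1\le|V_c\cap S|\le r(z).\tag{4}$$
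If (P2) fails at $z$, it follows that $x_{z,c}=0$ on the face for $c\in C$. If (P3) fails, then $|C|\ge2$ and (4) forces $|V_c\cap S|=\beta+1$. In both (A) and (B), every class of $C$ then has $\sigma$-weight $1$. So $\sigma x^a-\sigma x^b=0$ on the face for distinct $a,b\in C$. ∎

### 3.2 Pairing inequalities

We recall the definitions of [6]. Let $\emptyset\neq C\subseteq[k]$. Each $c\in C$ has a pair $D_c=\{u_c,v_c\}$ of distinct non-adjacent *delegates*. A set $Z$, containing no delegate, separates $u_c$ from $v_c$ for every $c\in C$. On each $u_c,v_c$-path, one vertex of $Z$ is designated as its *pivot*.

Class $c$ *blocks* $b\in C\setminus\{c\}$ *via* $z$ if all $u_c,v_c$-paths with pivot $z$ contain $D_b$. It *blocks* $b$ if it does so via some $z\in Z$. Put $\gamma_{z,c}=0$ if $c$ blocks some class via $z$, or if no $u_c,v_c$-path has pivot $z$. Otherwise put $\gamma_{z,c}=1$. The *pairing inequality* is
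$$\sum_{c\in C}\Big(x_{u_c,c}+x_{v_c,c}-\sum_{z\in Z}\gamma_{z,c}\,x_{z,c}\Big)\le|C|.\tag{5}$$
Let $\pi$ be its coefficient vector.

Given a subpartition and $c\in C$, set
$$i_c=|V_c\cap D_c|,\qquad j_c=\sum_{z\in V_c\cap Z}\gamma_{z,c},\qquad m_c=|\{b\in C\setminus\{c\}:D_b\subseteq V_c\}|.$$
The subpartition is *conforming* if each $c\in C$ has one of four types:

1. $i_c=j_c=0$, and $V_b\supseteq D_b\cup D_c$ for some $b\in C\setminus\{c\}$;
2. $(i_c,j_c,m_c)=(1,0,0)$;
3. $(i_c,j_c,m_c)=(2,1,0)$;
4. $(i_c,j_c,m_c)=(2,0,1)$.

The weight $\pi^c(V_c)=i_c-j_c$ of these types is $0$, $1$, $1$ and $2$, respectively.

**Proposition 4** ([6]). *Inequality (5) is valid, and conforming subpartitions are tight.*

*Proof.* Every class has weight at most $2$. A class $c$ of weight $2$ contains a $u_c,v_c$-path whose pivot $z$ has $\gamma_{z,c}=0$. It therefore contains $D_b$ for some $b\ne c$, and class $b$ has weight at most $0$. Since classes are disjoint, different classes $c$ give different classes $b$. This proves validity.

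In a conforming subpartition, each class $c$ of type 1 has $D_c$ inside a class $b$ of type 4, and $b$ determines $c$ because $m_b=1$. Hence the total weight is at least $|C|$. ∎

**Theorem 4** ([6, Theorem 8]). *Let $|C|\ge2$. Inequality (5) defines a facet of $\mathcal P(G,k)$ under the following conditions.*

- (i) *For all $c\in[k]$ and $v\in V$, some conforming subpartition has $v\in V_c$ and, if $v$ is a delegate of $c$, leaves the other delegate of $c$ outside all classes.*
- (ii) *Whenever $c$ blocks $b$, some conforming subpartition has $V_c\supseteq D_b\cup D_c$.*
- (iii) *The graph on $C$ that joins two classes when one blocks the other is connected.*

*Proof.* Let $\lambda$ be orthogonal to all tight incidence vectors. For $c\in C$, take the subpartition given by (i) for $u_c$. It stays tight when $V_c$ is replaced by $\{u_c\}$ or by $\{v_c\}$, so $\lambda^c$ has a constant value $\alpha_c$ on $D_c$. For $c\notin C$, put $\alpha_c=0$ and $D_c=\emptyset$.

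We claim that $\lambda^c=\alpha_c\pi^c$ for every $c$. To check this at a vertex $v\notin D_c$, take a conforming subpartition with $v\in V_c$.

- If $c\notin C$ or $c$ has type 1, then $\pi^c$ vanishes on $V_c$. Replacing $V_c$ by $\{v\}$ and by $\emptyset$ gives $\lambda^c_v=0$.
- If $c$ has type 2 or 3, apply Lemma 2. The multiple is $\alpha_c$, because $V_c$ meets $D_c$.
- If $c$ has type 4, then $\pi^c_v=0$, and $D_b\subseteq V_c$ for a class $b$ of type 1. Let $P$ be a $u_c,v_c$-path in $G[V_c]$. If $v$ is not on $P$, shrink $V_c$ to $P$ together with a shortest path in $G[V_c]$ from $P$ to $v$. If $v$ is on $P$, choose $w\in D_b\setminus\{v\}$. One of the two subpaths of $P$ from $v$ to an end of $P$ misses $w$. Use it as class $c$, and use $\{w\}$ as class $b$. In both cases we obtain a tight subpartition that remains one when $v$ is deleted. Hence $\lambda^c_v=0$.

This proves the claim. If $c$ blocks $b$, then in the subpartition from (ii), $c$ has type 4 and $b$ has type 1. Replace $V_c$ and $V_b$ by distinct singletons from $D_c$ and $D_b$. The result is tight, so $2\alpha_c=\alpha_c+\alpha_b$. By (iii), $\lambda=\alpha\pi$ for a single number $\alpha$. Evaluating at a tight subpartition gives $\alpha|C|=0$. Hence $\lambda=0$, and (F) applies. ∎

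## 4 Further research

Closed hangers give a certificate of polynomial size that an inequality (2) defines a facet. We have not determined the complexity of finding them.

Theorem 1 does not extend as it stands to larger right-hand sides. If $G$ is a single edge $uv$, both vertices occur in a tight solution of $x_{u,1}+x_{v,1}\le2$, yet this inequality defines no facet. It would be useful to have a comparably simple criterion for right-hand side two.
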